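# Cyclic Codes and the Integrality Gap for Index Coding Beyond Planar Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unicast index coding problem is described by a bipartite digraph. Yu and Neely proved that if this digraph is planar, then the acyclic subgraph bound has no integrality gap and cyclic codes are optimal. This paper removes the planarity hypothesis. Let $\kappa$ be the least value of $a+g$ such that deleting $a$ vertices leaves a graph of Euler genus $g$. It is shown that no code saves more than $O(\log\kappa\log\log\kappa)$ times as many transmissions as the best vector cyclic code. The same factor bounds the integrality ratio of the directed feedback vertex set problem, for which the best previous bound in terms of genus was $O(g)$. This ratio can be $\Omega(\log\kappa)$, so only a $\log\log\kappa$ factor remains undetermined. Finally, the result does not extend to all minor-closed classes. On digraphs of treewidth four, a binary linear code can outperform every cyclic code by an unbounded factor.

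## I. Introduction

A broadcast station holds a collection of packets and serves several users over a noiseless channel. Each user knows some of the packets and demands others. The index coding problem of Birk and Kol [1] asks for the fewest coded transmissions that satisfy all users. This paper treats the unicast case, in which each packet is demanded by one user.

Cyclic codes save one transmission for each cycle of demands and side information that they use. Yu and Neely [4] identified the best vector cyclic code with the dual of the linear programming (LP) relaxation of the acyclic subgraph bound [2], [3]. Their main theorem, which rests on the Lucchesi–Younger theorem [5], says that the relaxation is exact for planar digraphs. It is natural to ask how quickly the gap can grow as a digraph moves away from planarity.

One line of earlier work finds more digraphs with no gap. Barahona, Fonlupt and Mahjoub [6] cover all digraphs without a $K_{3,3}$ minor. Guenin [7] and Guenin and Thomas [8] give excluded-minor characterizations of exact cycle packing, and Dau, Skachek and Chee [9] apply such packing theorems to index coding. Exactness already fails for an orientation of $K_{3,3}$, so it cannot hold on any surface other than the sphere.

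A second line bounds the ratio between the integer program and its relaxation. For digraphs with $n$ vertices, Seymour [10] and Even, Naor, Schieber and Sudan [11] prove a bound of $O(\log n\log\log n)$. Chaudhry et al. [12] use this bound to compare the transmissions saved by cyclic and optimal codes. Goemans and Williamson [13] prove a constant bound for vertex-weighted planar digraphs. The closest earlier result is that of Sun [14], who proves a bound of $O(g)$ on orientable surfaces of genus $g$. Schlomberg, Thiele and Vygen [15] compare integral and fractional cycle packings on such surfaces.

This paper replaces Sun's $O(g)$ by $O(\log g\log\log g)$. The bound also holds on non-orientable surfaces and in the presence of exceptional vertices, and it contains the general $O(\log n\log\log n)$ bound as a special case. Section II describes the model, and Section III proves the bound. Section IV shows that it is nearly tight, and that bounded genus cannot be weakened to an excluded minor.

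The proof uses the region growing method of [10], [11], whose lopsided form is discussed in [16]. It also uses distance layers and short directed separating paths, as in [17], [18], and the tree-cotree decomposition [19]. An undirected $O(\log g)$ partitioning theorem was proved by Lee and Sidiropoulos [20]. The new step is to stop splitting after polynomially many cuts in $g$. Only $g$ of the resulting pieces can be non-planar, and together they carry at most half of the LP value. This avoids the recursion of depth $\log n$ that is usual for directed separators [21].

## II. The Weighted Bipartite Digraph and Its Integrality Gap

Following [4], a problem is a bipartite digraph $\mathcal G$ on user vertices and packet vertices. There is an arc $(u,p)$ if user $u$ holds packet $p$, and an arc $(p,u)$ if $u$ demands $p$. Packet vertex $p$ has a positive integer weight $w_p$, which is the number of packets it represents, and $W=\sum_p w_p$. In a *unicast* problem every packet vertex has exactly one outgoing arc. In a *unicast-uniprior* problem it also has exactly one incoming arc.

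Cycles in digraphs are directed. Planarity, genus, minors and treewidth refer to the underlying undirected graph.

The minimum weight of a feedback packet vertex set is
$$
\tau=\min\Big\{\sum_p w_px_p:\ \sum_{p\in C}x_p\ge 1\text{ for every cycle }C,\ \ x_p\in\{0,1\}\Big\}.
$$
Let $\tau^*$ be the value of the relaxation with $x_p\ge0$.

A cyclic coding action on a cycle with $i$ packet vertices delivers one packet from each, using $i-1$ transmissions. The best scalar cyclic code therefore saves $\nu$ transmissions, where $\nu$ is the largest number of cycles, with repetition, that use each packet vertex $p$ at most $w_p$ times. Vector cyclic codes act on subpackets and so realize fractional packings. Let $T_{\rm cyc}$ be the clearance time, in transmissions, of the best vector cyclic code. Let $T_{\min}$ be the optimal clearance time over all codes.

**Theorem 1** (Paraphrased from Theorems 1 and 2 and Lemma 1 in [4]). *For every unicast problem,*
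$$W-\tau\ \le\ T_{\min}\ \le\ T_{\rm cyc}=W-\tau^*.$$
*If $\mathcal G$ is planar, then $\tau=\tau^*=\nu$.*

The integrality gap of [4] is $\tau-\tau^*$.

A sphere with $h$ handles has *Euler genus* $2h$, and a sphere with $h$ crosscaps has Euler genus $h$. The Euler genus $\operatorname{eg}(D)$ of a graph $D$ is the least Euler genus of a surface in which it embeds. Define
$$
\kappa(D)=\min_{X\subseteq V(D)}\big(|X|+\operatorname{eg}(D-X)\big).
$$
Thus $\kappa(D)=0$ exactly when $D$ is planar. For an index coding problem, $\kappa(\mathcal G)$ is at most the Euler genus and at most the number of users.

Two standard facts are needed. The first follows from the additivity of Euler genus over components and from Euler's formula [22].

**Fact 1.** *A graph of Euler genus $g$ has at most $g$ vertex-disjoint non-planar subgraphs. The Euler genus of a graph is at most its number of edges.*

**Fact 2** (see [19]). *Let $T$ be a rooted spanning tree of a connected graph of Euler genus $g$. There are at most $2g$ paths in $T$, each starting at the root, such that deleting their vertices leaves a planar graph.*

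*Proof.* Assume $g\ge1$, and take a cellular embedding of Euler genus $g$. The duals of the edges outside $T$ contain a spanning tree $T^*$ of the dual graph. By Euler's formula, exactly $g$ edges are neither in $T$ nor dual to an edge of $T^*$. Let $Y$ consist of $T$ and these $g$ edges.

The complement of $Y$ in the surface is an open disc, since it is obtained by gluing the faces along $T^*$. Repeatedly remove from $Y$ a vertex of degree one other than the root. The complement remains an open disc. What is left of $Y$ consists of the $g$ edges and the paths from the root to their ends. The graph induced on all other vertices is drawn in the disc. ∎

## III. Near-Optimality of Cyclic Codes in Non-Planar Digraphs

For an integer $k\ge1$, put
$$
K=16k^2,\qquad \Lambda=3+2\ln\ln K,\qquad c(k)=4\Lambda(1+\ln K).
$$
Define $\rho(0)=1$ and $\rho(k)=4c(k)+11$ for $k\ge1$. Then $\rho(k)=O(\log k\log\log k)$ as $k\to\infty$. The main result is the following theorem.

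**Theorem 2.** *Every unicast index coding problem $\mathcal G$ satisfies $\tau\le\rho(\kappa(\mathcal G))\,\tau^*$. Hence*
$$
W-T_{\rm cyc}\ \le\ W-T_{\min}\ \le\ \rho(\kappa(\mathcal G))\,(W-T_{\rm cyc}).
$$

The proof reduces the problem to the planar case. The reduction works for any digraph $D$ in which each vertex $v$ has a weight $w_v>0$ and a *length* $x_v\ge0$. The lengths are *feasible* if every cycle has total length at least $1$. The *volume* of a vertex set $S$ is $\operatorname{vol}(S)=\sum_{v\in S}w_vx_v$. A strong component is *nontrivial* if it has more than one vertex.

**Theorem 3.** *Let $D$ have feasible lengths, and let $k\ge1$ be an integer with $\kappa(D)\le k$. There is a set $F$ of vertices of positive length such that every strong component of $D-F$ is planar and*
$$w(F)\le(4c(k)+10)\operatorname{vol}(V(D)).$$

Subsections A–C prove Theorem 3. In Subsections A and B, the digraph $D$ and the integer $k$ are fixed, the lengths are feasible, and $x_v<1/2$ for every $v$. In particular, $D$ has no loops.

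### A. Splitting Along a Potential

The length of a directed path is the sum of the lengths of all its vertices except the last. Let $d(u,v)$ be the least length of a path from $u$ to $v$, replaced by $1$ if it exceeds $1$ or if there is no such path. Then $d$ satisfies the triangle inequality, and $d(u,v)\le x_u$ for every arc $(u,v)$. Every nontrivial closed walk contains a cycle, so
$$
d(u,v)+d(v,u)\ge1\qquad\text{whenever }u\ne v. \tag{1}
$$

A *potential* is a real function $\phi$ on the vertices with $\phi(v)\le\phi(u)+x_u$ for every arc $(u,v)$. For any vertex $z$, both $d(z,\cdot)$ and $-d(\cdot,z)$ are potentials.

Given a potential, a real number $r$ splits a vertex set $Q$ into
$$
\begin{aligned}
Q^-&=\{v\in Q:\phi(v)+x_v\le r\},\\
Z&=\{v\in Q:\phi(v)\le r<\phi(v)+x_v\},\\
Q^+&=\{v\in Q:\phi(v)>r\}.
\end{aligned}
$$
The vertices of $Z$ have positive length, and no arc goes from $Q^-$ to $Q^+$. Hence every cycle in $D[Q]-Z$ lies in $Q^-$ or in $Q^+$.

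Let $H(\theta)=-\theta\ln\theta-(1-\theta)\ln(1-\theta)$. The next lemma is an entropy form of Seymour's region growing argument [10].

**Lemma 1.** *Let $\phi$ be a potential, let $J$ be an open interval of length $1/4$, and let $\mu>0$ satisfy $\mu\ge\operatorname{vol}(Q)$. There are $r\in J$ and $\theta\in[0,1]$ such that*
$$
\operatorname{vol}(Q^-)\le\theta\mu,\qquad \operatorname{vol}(Q^+)\le(1-\theta)\mu,\qquad w(Z)\le4\Lambda\mu\Big(H(\theta)+\frac1K\Big).
$$

*Proof.* With $|\cdot|$ denoting Lebesgue measure, define
$$
f(r)=\frac1\mu\sum_{v\in Q}w_v\,\big|[\phi(v),\phi(v)+x_v)\cap(-\infty,r]\big|.
$$
This function is continuous, nondecreasing and piecewise linear, with values in $[0,1]$. Away from its breakpoints, $f'(r)=w(Z)/\mu$. For every $r$, both volume bounds hold with $\theta=f(r)$.

Since $H$ is symmetric about $1/2$ and $H(\theta)\ge\theta\ln(1/\theta)$,
$$
\begin{aligned}
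\int_J\frac{f'(r)\,dr}{H(f(r))+1/K}
&\le\int_0^1\frac{d\theta}{H(\theta)+1/K}\\
&\le2\int_0^{1/K}K\,d\theta+2\int_{1/K}^{1/2}\frac{d\theta}{\theta\ln(1/\theta)}\\
&=2+2\ln\ln K-2\ln\ln2\ \le\ \Lambda .
\end{aligned}
$$
So the first integrand is at most $4\Lambda$ at some $r\in J$ that is not a breakpoint. ∎

### B. Short Chains

**Definition 1.** A *short chain* is a sequence of vertices $v_1,\dots,v_t$ with $d(v_i,v_j)\le1/4$ whenever $i\le j$. A single vertex is a short chain.

A chain may have arbitrarily many vertices. The cost in the following lemma does not depend on their number.

**Lemma 2.** *Let $S$ be a vertex set, and let at most $2k$ short chains be given. There is a set $F\subseteq S$ of vertices of positive length, with $w(F)\le c(k)\operatorname{vol}(S)$, such that every nontrivial strong component of $D[S]-F$ that meets a chain has volume at most $\operatorname{vol}(S)/(2k)$.*

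*Proof.* Write $M=\operatorname{vol}(S)$. If $M=0$, take $F=\emptyset$. Otherwise, maintain a set $F$ and a family of disjoint, possibly empty subsets of $S\setminus F$, called *parts*. Each part $Q$ has a *mass* $\mu(Q)$. The following properties are preserved:

- Every cycle of $D[S]-F$ lies within one part.
- Every part satisfies $\mu(Q)\ge\operatorname{vol}(Q)$, and the masses sum to $M$.

Initially $F=\emptyset$, and $S$ is the only part. To *split* a part $Q$, apply Lemma 1 with $\mu=\mu(Q)$. Add $Z$ to $F$, and replace $Q$ by $Q^-$ and $Q^+$, with masses $\theta\mu$ and $(1-\theta)\mu$.

**One step.** Let $P=(v_1,\dots,v_t)$ be a chain, and let $Q$ be a part of volume $q>0$. We show that, after at most two splits, every resulting part that meets $P$ has volume at most $q/2$.

Let $j$ be the least index such that
$$
\operatorname{vol}\{v\in Q:d(v_j,v)<1/2\}\le q/2,
$$
and put $j=t+1$ if there is no such index.

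If $j\le t$, split $Q$ with $\phi=d(v_j,\cdot)$ and $J=(1/4,1/2)$. Every vertex $v$ of $Q^-$ has $d(v_j,v)<1/2$, so $\operatorname{vol}(Q^-)\le q/2$. Every vertex $v$ of $Q^+$ has $d(v_j,v)>1/4$, so $Q^+$ contains none of $v_j,\dots,v_t$. Put $R=Q^+$. If $j=t+1$, put $R=Q$ instead.

If $j=1$, then $R$ misses $P$ and the step is complete. It is also complete if $R$ has mass zero. Otherwise let $z=v_{j-1}$, and split $R$ with $\phi=-d(\cdot,z)$ and $J=(-1/2,-1/4)$.

Every vertex $v$ of $R^-$ has $d(v,z)>1/4$. Thus $R^-$ contains none of $v_1,\dots,v_{j-1}$, and so it misses $P$.

Every vertex $v$ of $R^+$ has $d(v,z)<1/2$. By (1), every $v\in R^+\setminus\{z\}$ has $d(z,v)>1/2$. The minimality of $j$ now gives $\operatorname{vol}(R^+\setminus\{z\})<q/2$. Moreover, since $x_z<1/2$, no arc goes from $z$ to $R^+\setminus\{z\}$. So $z$ lies on no cycle within $R^+$. If $z\in R^+$, remove it from this part without adding it to $F$. This completes the step.

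**The number of splits.** Treat the chains one at a time. For a chain $P$, repeat the step as long as some part meets $P$ and has volume greater than $M/(2k)$.

Consider two parts to which the step is applied for $P$. Either they are disjoint, or the later one lies inside the earlier one and has at most half its volume. Hence, for each $i\ge0$, the treated parts with volume in
$$\big(2^iM/(2k),\ 2^{i+1}M/(2k)\big]$$
are pairwise disjoint, and there are fewer than $2k/2^i$ of them. Each chain therefore needs fewer than $4k$ steps. In total there are fewer than $2k\cdot4k\cdot2=K$ splits, and at most $K$ parts.

Later splits only shrink parts. So at the end, every part that meets any chain has volume at most $M/(2k)$. Every nontrivial strong component of $D[S]-F$ lies in one part, which gives the required volume bound.

**The cost.** A split increases
$$\sum_Q\mu(Q)\ln\frac{M}{\mu(Q)}$$
by exactly $\mu H(\theta)$. This sum starts at $0$. It ends at most $M\ln K$, since there are at most $K$ parts. The terms $\mu/K$ in Lemma 1 add up to at most $M$ over all splits. Therefore
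$$w(F)\le4\Lambda(M\ln K+M)=c(k)M. \qquad ∎$$

### C. Reduction to Planar Components

*Proof of Theorem 3.* Write $M=\operatorname{vol}(V(D))$ and $c=c(k)$. First delete every vertex with $x_v\ge1/2$, at a cost of at most $2M$. From now on $D$ denotes the remaining digraph, to which Lemma 2 applies. Choose $X$ with $|X|+\operatorname{eg}(D-X)\le k$.

Each of the two phases below repeatedly halves the volume of a union of nontrivial strong components. Such a component contains a cycle and so has positive volume. Since $D$ is finite, both phases terminate.

**Phase 1: the vertices of $X$.** Let $S$ be the union of the current nontrivial strong components that meet $X$. Apply Lemma 2 to $S$, with the vertices of $X$ as chains, and delete the resulting set. At most $k$ of the new components meet $X$, and each nontrivial one has volume at most $\operatorname{vol}(S)/(2k)$. Their total volume is thus at most $\operatorname{vol}(S)/2$.

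Repeat until no nontrivial strong component meets $X$. The total cost is at most $2cM$.

**Phase 2: the surface.** Let $S$ be a non-planar strong component of the current digraph. It avoids $X$, so $D[S]$ has Euler genus at most $k$. Choose a root in $S$. Let $\phi(v)$ be the least length of a path from the root to $v$ in $D[S]$, this time without truncation at $1$. Let $T$ be a shortest-path tree directed away from the root. By Fact 2, there are at most $2k$ root paths of $T$ whose removal makes $D[S]$ planar.

For $r\in[0,1/4)$, let $Z_r$ be the set of $v\in S$ for which $[\phi(v),\phi(v)+x_v)$ meets $r+\frac14\mathbb Z$. For uniformly random $r$, the probability that $v\in Z_r$ is at most $4x_v$. Fix $r$ with $w(Z_r)\le4\operatorname{vol}(S)$, and delete $Z_r$. The rest of $S$ is partitioned into layers
$$
L_i=\Big\{v\in S\setminus Z_r:\ r+\frac{i-1}4<\phi(v)\le r+\frac i4\Big\}.
$$
If $u\in L_i$, then $\phi(u)+x_u\le r+i/4$, because $u\notin Z_r$. So no arc leads from a layer to a higher one, and every remaining strong component lies in a single layer.

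The length of a subpath of a root path is the difference between the values of $\phi$ at its ends. Hence the vertices of a root path that lie in $L_i$, taken in order, form a short chain. Apply Lemma 2 to each layer $L_i$ with these at most $2k$ chains, and delete the resulting sets.

A non-planar strong component that remains in $L_i$ must meet one of the root paths, and hence one of the chains. Its volume is therefore at most $\operatorname{vol}(L_i)/(2k)$. By Fact 1 there are at most $k$ such components, so their total volume is at most $\operatorname{vol}(L_i)/2$.

Summing over the layers, we have spent at most $(4+c)\operatorname{vol}(S)$, and the non-planar components left in $S$ have total volume at most $\operatorname{vol}(S)/2$. Do this for every non-planar strong component, and repeat until none is left. The total cost is at most $2(4+c)M$.

All deleted vertices have positive length. Their total weight is at most
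$$2M+2cM+2(4+c)M=(4c+10)M. \qquad ∎$$

### D. Near-Optimality of Cyclic Codes

*Proof of Theorem 2.* Let $k=\kappa(\mathcal G)$. The case $k=0$ is Theorem 1, so assume $k\ge1$. Use an optimal LP solution as the lengths of the packet vertices. Give every user vertex length $0$ and weight $1$. These lengths are feasible, and the total volume is $\tau^*$.

Theorem 3 gives a set $F$ with $w(F)\le(4c(k)+10)\tau^*$. Its vertices have positive length, so they are all packet vertices.

Each nontrivial strong component $S$ of $\mathcal G-F$ is a planar unicast problem, and the lengths restricted to $S$ are feasible for its LP. By Theorem 1, $S$ has a feedback packet vertex set of weight at most $\operatorname{vol}(S)$. The union of these sets with $F$ meets every cycle of $\mathcal G$. Hence
$$\tau\le(4c(k)+11)\tau^*.$$
The bounds on the clearance times follow from Theorem 1. ∎

The same reduction applies to arbitrary vertex-weighted digraphs.

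**Corollary 1.** *In any digraph $D$ with nonnegative vertex weights, the minimum weight of a feedback vertex set is at most $\rho(\kappa(D))+2$ times the optimum of its LP relaxation.*

*Proof.* Delete the vertices of weight zero at no cost. Goemans and Williamson [13] proved that a planar digraph has a feedback vertex set of weight at most three times the LP optimum. Use this in place of Theorem 1 in the preceding proof. ∎

In particular, when each user demands one packet, Theorem 2 also holds with $\kappa$ measured on the side information digraph of [2], after adding $2$ to the factor.

For scalar cyclic codes, combining [14] and [15] gives a factor of $O(h^3\log h)$ on a sphere with $h$ handles. Theorem 2 improves this as follows.

**Corollary 2.** *If a unicast problem embeds in a sphere with $h\ge3$ handles, then*
$$W-T_{\min}\le\tau=O(h^2\log^2h\,\log\log h)\,\nu.$$

*Proof.* Replace the outgoing arc of each packet vertex $p$ by $w_p$ parallel arcs, and every other arc by $W$ parallel arcs. The new digraph embeds in the same surface. Its integral and fractional arc-disjoint cycle packing numbers are $\nu$ and $\tau^*$. By Theorem 6(b) of [15], the fractional packing number of a digraph on this surface is $O(h^2\log h)$ times the integral one. Now apply Theorem 2 with $\kappa\le2h$. ∎

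## IV. Limits of Cyclic Codes

The examples in this section are unicast-uniprior. Each is described by an arc-weighted digraph on the users, in which an arc $(u,v)$ stands for a packet vertex demanded by $u$ and held by $v$. The bipartite digraph is obtained by subdividing and reversing every arc. This preserves the Euler genus, and $\tau$ becomes the minimum weight of a feedback arc set.

### A. The Integrality Ratio on Surfaces

Logarithmic gaps for sparse digraphs of large girth are well known [10], [11]. A short proof is included because the genus must be controlled.

**Lemma 3.** *For every sufficiently large $k$, some unicast-uniprior problem of Euler genus at most $k$ has $\tau/\tau^*=\Omega(\log k)$.*

*Proof.* Let $n$ be the largest even integer with $80n\le k$. On $n$ users, include each ordered pair of distinct users as an arc of weight $1$, independently with probability $40/n$.

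For a fixed set of $n/2$ users, the expected number of entering arcs is $10n$. By the Chernoff bound, there are at most $5n$ with probability at most $e^{-5n/4}$. Since $2^ne^{-5n/4}\to0$, with high probability every such set has more than $5n$ entering arcs. A feedback arc set contains all arcs entering the first half of some ordering, so $\tau>5n$. Also with high probability, there are at most $80n$ arcs, and then the Euler genus is at most $k$ by Fact 1.

Put $\ell=\lfloor\frac12\log_{40}n\rfloor$. The expected number of cycles with at most $\ell$ arcs is at most $\sum_{j=2}^{\ell}40^j/j\le\sqrt n$. Hence some outcome has both properties above and at most $2\sqrt n$ such cycles. Assign $1$ to one arc of each of these cycles and $1/\ell$ to all other arcs. This gives $\tau^*\le80n/\ell+2\sqrt n$. ∎

### B. Digraphs of Treewidth Four

Lemma 3 concerns the acyclic subgraph bound, which need not be achievable. The next theorem exhibits an actual code. It also shows that the genus in Theorem 2 cannot be replaced by treewidth or by the size of an excluded minor.

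**Theorem 4.** *For every integer $N\ge2$, there is a unicast-uniprior problem with at most $7N^N$ packet vertices, Euler genus at most $7N^N$, and treewidth at most $4$, such that*
$$
W-T_{\min}\ \ge\ (1-1/e)\,N\,(W-T_{\rm cyc})\ >\ 0.
$$
*The saving on the left is attained, or exceeded, by an optimal code, and the stated lower bound is met by a scalar binary linear code. The digraph has no $K_6$ minor.*

The code is a product of cycle codes, an idea used in [23], [24]. The point here is to realize it with bounded treewidth. The following form of the linear coding criterion of [2] is convenient.

**Fact 3.** *Let $\mathcal K\subseteq\mathbb F_2^W$ be a subspace on which, for each user, the demanded coordinates are linear functions of the held coordinates. Then a scalar binary linear code saves $\dim\mathcal K$ transmissions.*

*Proof.* For each bit position of the packets, transmit the coset modulo $\mathcal K$ of the vector of message bits. This takes $W-\dim\mathcal K$ transmissions. If two vectors in one coset agree on a user's side information, their difference lies in $\mathcal K$ and vanishes on the held coordinates. It therefore vanishes on the demanded coordinates. ∎

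*Proof of Theorem 4.* Define digraphs $R_0,\dots,R_N$, each with a source $a$ and a sink $b$. The digraph $R_0$ is a single *light* arc $(a,b)$ of weight $1$. To form $R_j$, take $N$ disjoint copies of $R_{j-1}$, with terminals $a_i,b_i$ indexed modulo $N$. Add new terminals $a,b$ and *heavy* arcs
$$
(a,a_i),\qquad(b_i,b),\qquad(b_i,a_{i+1}),\qquad i=1,\dots,N,
$$
each of weight $N^N$. The problem is given by $R_N$. It has $N^N$ light arcs and $3(N+\dots+N^N)\le6N^N$ heavy arcs, so Fact 1 gives the genus bound.

**Treewidth.** By induction, $R_j$ has a tree decomposition of width at most $4$ with a bag containing both terminals. Indeed, the undirected cycle $a_1b_1a_2b_2\cdots a_Nb_N$ has a tree decomposition with bags of size three. Add $a$ and $b$ to every bag. Then attach the decomposition of the $i$th copy to a bag containing $a_i$ and $b_i$. Subdividing an arc needs only one more bag of size three. Since $K_6$ has treewidth $5$, it is not a minor.

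**Cyclic codes.** The $i$th copy can be entered only at $a_i$ and left only at $b_i$. By induction, every path from $a$ to $b$ in $R_j$ contains a light arc. A cycle in $R_j$ avoids $a$ and $b$. It therefore either lies in one copy or passes through all $N$ copies, from $a_i$ to $b_i$ in each. By induction again, every cycle contains at least $N$ light arcs.

Assigning $1/N$ to the light arcs and $0$ to the heavy arcs gives
$$
0<W-T_{\rm cyc}=\tau^*\le N^{N-1}. \tag{2}
$$

**A better code.** Put one bit on each light arc. For a copy of $R_j$, let $z$ be the vector of its $N^j$ bits. For $j\ge1$, write $z=(z^1,\dots,z^N)$ according to its subcopies. Define linear maps by
$$
\sigma_0(z)=z,\qquad
\sigma_j(z)=\big(\sigma_{j-1}(z^i)+\sigma_{j-1}(z^{i+1})\big)_{i=1}^{N-1}.
$$
The vector $\sigma_j(z)$ has $(N-1)^j$ bits. Together with any one $\sigma_{j-1}(z^i)$, it linearly determines all the others.

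In each copy of $R_j$ with $j\ge1$, put $\sigma_j(z)$ on the arcs $(a,a_i)$. Put $z^i$ on the arcs $(b_i,b)$ and $(b_i,a_{i+1})$. Pad these values with zeros to $N^N$ bits. Let $\mathcal K$ be the space of all such assignments for which $\sigma_N(z)=0$ in the whole digraph. Then
$$\dim\mathcal K\ge N^N-(N-1)^N\ge(1-1/e)N^N. \tag{3}$$

A user holds its incoming arcs and demands its outgoing arcs. There are three cases to check for Fact 3.

- At a terminal $a_i$ inside a copy of $R_j$, the incoming arcs carry $\sigma_j(z)$ and $z^{i-1}$. These determine $\sigma_{j-1}(z^i)$, which is the value on every outgoing arc.
- At a terminal $b_i$, the incoming arcs together carry $z^i$, which is the value on both outgoing arcs.
- The outgoing arcs of the source of $R_N$ carry $0$, and the sink of $R_N$ has no outgoing arcs.

Thus Fact 3 applies, and (2) and (3) complete the proof. ∎

By Theorem 5 of [4], partial clique codes are no better than cyclic codes on unicast-uniprior problems. They therefore lose the same factor on these examples.

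### C. Discussion

Among problems with $\kappa\le k$, the largest ratio $\tau/\tau^*$ lies between $\Omega(\log k)$ and $O(\log k\log\log k)$. Taking $N$ as large as possible with $7N^N\le k$ in Theorem 4 shows that the largest advantage of coding, $(W-T_{\min})/(W-T_{\rm cyc})$, lies between $\Omega(\log k/\log\log k)$ and $O(\log k\log\log k)$. Both quantities are therefore $(\log k)^{1+o(1)}$.

This paper does not determine whether the integrality ratio is exactly $\Theta(\log k)$. The extra factor enters only through $\Lambda$ in Lemma 1. Removing it, even for genus alone, would improve Seymour's bound for arbitrary digraphs, because a digraph with $m$ arcs has Euler genus at most $m$. To the author's knowledge, that question remains open.

Two other questions are left unresolved. Corollary 2 gives only a polynomial factor for scalar cyclic codes. Also, the ratio $\tau/\tau^*$ equals $1$ without a $K_{3,3}$ minor [6] and is unbounded without a $K_6$ minor by Theorem 4, but the case of an excluded $K_5$ minor is not decided here.

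## V. Conclusion

The optimality of vector cyclic codes on planar digraphs degrades only slowly with the topology of the problem. On a surface of Euler genus $g$, with $a$ exceptional vertices, their saving is within a factor $O(\log(a+g)\log\log(a+g))$ of the information-theoretic optimum. A dependence of nearly this order is unavoidable. No constant factor holds on all minor-closed classes, since nested cycle codes already gain an unbounded factor at treewidth four.
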